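\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\zb}{\bar z}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf Three photon production at small transverse momentum:\\[1mm]
isolation effects to NNLO+NNLL accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\begin{quote}
\small
For smooth-cone isolation with exponent $n>1$, the leading power correction to the cumulative transverse momentum distribution of three photons scales as $q_T^{1/n}$. It has been known analytically only at NLO, and existing resummations do not include it. We compute its complete NNLO coefficient. Using standard soft and collinear factorisation, we also resum it to NNLL accuracy, which fixes all of its logarithms at N$^3$LO. The results are analytic, and no numerical cross sections are reported.
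\end{quote}

\section{Introduction}

Final states with several photons test the Standard Model at the Large Hadron Collider (LHC) and form backgrounds to searches for new physics. Their QCD corrections are large. When the transverse momentum $q_T$ of the photon system is small, these corrections also contain logarithms that must be summed to all orders.

Three photon production was computed at next-to-leading order (NLO) in~\cite{nlo}. Mandal, Mathews, Ravindran and Seth~\cite{source} matched it to parton showers (NLO+PS), using Frixione isolation~\cite{frixione} with exponent $n=2$. They found a sizeable dependence on the isolation parameters, and their shower had its main effect at small $q_T$. The process has since been computed numerically at NNLO~\cite{nnlo}, and its two-loop amplitudes are known in full colour~\cite{twoloop}. For two photons there are also NNLO+PS generators~\cite{nnlops}, N$^3$LL resummation~\cite{bn} and an N$^3$LO calculation~\cite{n3lo}.

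These showers and resummations control only the leading power in $q_T$, which does not depend on the isolation. Ebert and Tackmann~\cite{et} showed at NLO that smooth-cone isolation produces a correction of relative size $q_T^{1/n}$. Becher and Neumann~\cite{bn} confirmed this and identified a further, linear correction from soft quarks. For $n=2$ the first effect is a $q_T^{-1/2}$ singularity of $d\sigma/dq_T$, which matched calculations leave unresummed. It is also the asymptotically dominant cut-off error of $q_T$ subtraction~\cite{qtsub}. As noted in~\cite{cnv}, where a partial numerical remedy is given, isolation power corrections have been analysed only at NLO, and we know of no later derivation beyond that order. The resummations of~\cite{cone} concern different limits, those of small cone radius and small isolation energy.

In this article we determine the $q_T^{1/n}$ term beyond NLO for every $n>1$. Its complete NNLO coefficient is given in eq.~(\ref{nnlo}), its N$^3$LO logarithms follow from eq.~(\ref{V3}), and its NNLL resummation is given in eqs.~(\ref{sol})--(\ref{bspace}). This extends all-order control of the $q_T$ distribution to the first power at which it depends on the isolation.

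The main step is to rewrite the isolation veto as an area in the rapidity-azimuth plane, in the spirit of passive jet areas~\cite{area}. We borrow the separation of inclusive and non-inclusive double emission from~\cite{milan}, and the collinear factorisation from small-radius jets~\cite{smallR,lmz}. DGLAP moments govern power corrections to energy correlators in a related way~\cite{lightray}.

Section~\ref{calc} contains the derivation. The fixed order and resummed results are collected in section~\ref{results}, and section~\ref{conclusion} summarises them together with their limitations.

\section{Calculational Details}
\label{calc}

Let $\Phi$ be the Born phase space, with cuts that keep the photons away from the beams and from each other, and let $Q=M_{\gamma\gamma\gamma}$. Photon $i$ is isolated if
\begin{equation}
\sum_{j:\,r_{ij}\le r}k_j\ \le\ E_i\left(\frac{1-\cos r}{1-\cos R_\gamma}\right)^{n}
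\qquad\text{for all } r\le R_\gamma .
\label{iso}
\end{equation}
Here $k_j$ is the transverse momentum of parton $j$, and $r_{ij}$ is its distance from the photon in the $(\eta,\phi)$ plane. The energy $E_i$ is either $\epsilon_\gamma E_T^{\gamma_i}$ or a fixed value. We take $n>1$ and $n_f$ massless flavours, and define
\begin{equation}
x=\frac1n,\qquad a=\frac{\alpha_s}{2\pi},\qquad
\rho_i(k)=2(1-\cos R_\gamma)\left(\frac{k}{E_i}\right)^{x}.
\end{equation}
The coupling obeys $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, with $\beta_0=(11C_A-2n_f)/6$ and $\beta_1=(17C_A^2-5C_An_f-3C_Fn_f)/6$. We study the cross section $\Sigma(q)$ for $q_T<q$ as $q\to0$ at fixed $\Phi$, $E_i$ and $R_\gamma$. Power counting is meant order by order in $a$ and up to logarithms of $q$.

We rely on two standard properties of perturbative QCD, which we do not rederive.
\begin{itemize}
\item[(F1)] At small $q_T$, colour-singlet production factorises into a hard function, two beam functions and soft radiation from two Wilson lines along the beams~\cite{css}. We use this with a measurement on the soft radiation.
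\item[(F2)] Final state collinear branching factorises from the inclusive production of its parent parton, with time-like DGLAP evolution between the two~\cite{cfp,smallR,lmz}.
\end{itemize}
At NNLO these are the known infra-red limits of the amplitudes. In the form used here, (F1) omits Glauber exchanges between spectators, which can affect measurements on central radiation from relative order $\alpha_s^4$~\cite{gaunt}. Our all-order formulae do not include them.

We first identify the contributions that can exceed $\Ord(q)$. A parton with $k\sim Q$ must be balanced by other partons to within $q$, which costs $q^2$. Next-to-eikonal terms cost at least one power of $q$, as does the effect of recoil on the photon momenta, the cuts and $E_i$. If a photon is radiated by an outgoing quark that ends up soft, the eikonal factor $1/k^2$ is replaced by $1/(p_\gamma\cdot k)$. The angular integral is then only logarithmic, so this also costs one power of $q$~\cite{bn}. Partons collinear to the beams lie outside the cones.

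What remains is the action of eq.~(\ref{iso}) on eikonal radiation. The hard process is $q\bar q\to\gamma\gamma\gamma$, since charge conjugation forbids $gg\to\gamma\gamma\gamma$. Thus (F1) gives
\begin{align}
\frac{d\Sigma}{d\Phi}&=q\int_0^\infty\! db\,J_1(qb)\,W(b)\,
\Big\langle\prod_{i=1}^3(1-\Theta_i)\Big\rangle_b+\Ord(q),\nonumber\\
\langle O\rangle_b&=\frac1{S(b)}\int\frac{d\phi_b}{2\pi}\sum_X|{\cal M}_X|^2\,
e^{i\vec b\cdot\vec k_X}\,O(X).
\label{master}
\end{align}
The function $W(b)$ is the usual leading power cross section in impact parameter space~\cite{css}. The amplitude ${\cal M}_X$ describes the emission of a soft state $X$ with total transverse momentum $\vec k_X$. The soft function $S(b)$ normalises $\langle1\rangle_b=1$. Finally, $\Theta_i(X)$ is one if $X$ violates eq.~(\ref{iso}) for photon $i$, and zero otherwise. The hard and beam functions are unchanged by the isolation, so the ultra-violet and rapidity divergences cancel in the ratio $\langle\cdots\rangle_b$.

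We show below that a veto requires a parton within an area $\Ord(q^x)$ around the photon. Since the photons are well separated, vetoing two of them costs $q^{2x}$. Hence
\begin{align}
\frac{d\Sigma}{d\Phi}&=q\int_0^\infty\! db\,J_1(qb)\,W(b)\Big[1-\sum_{i=1}^3\Delta_i(b)\Big]
+\Ord\big(q^{\min(1,2/n)}\big),\label{fact}\\
\Delta_i(b)&=\langle\Theta_i\rangle_b\equiv\int_0^\infty\frac{dK}{K}\,J_0(bK)\,V_i(K).
\label{Vdef}
\end{align}
The range $b\lesssim1/E_i$ contributes only $\Ord(q^2)$, so we need $V_i(K)$ at leading power in $K/E_i$. We drop the label $i$ where it is not needed.

\subsection{Isolation as an area}

Let $\Theta(\vec r,X)$ be the veto for a photon placed at an arbitrary point $\vec r=(\eta,\phi)$, with $E$ held fixed. The average in eq.~(\ref{master}) is invariant under longitudinal boosts and azimuthal rotations. Therefore $\langle\Theta(\vec r,X)\rangle_b$ does not depend on $\vec r$, and we may average it over $\vec r$:
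\begin{equation}
\Delta(b)=\frac1{2\pi}\,\langle A\rangle_b\ \text{ per unit rapidity},
\qquad A(X)=\int d^2r\,\Theta(\vec r,X).
\label{areadef}
\end{equation}
The quantity $A(X)$ is the area in which a photon would be rejected.

A transverse energy $k$ inside a radius $r$ violates eq.~(\ref{iso}) when $2(1-\cos r)<\rho(k)$. Up to a relative error $\Ord(\rho)$, this reads $r^2<\rho(k)$. The rejected region is therefore
\begin{equation}
\bigcup_{U}\ \bigcap_{j\in U}\big\{\vec r:\ |\vec r-\vec r_j|^2<\rho(k_U)\big\},
\qquad k_U=\sum_{j\in U}k_j ,
\label{region}
\end{equation}
where $U$ runs over the non-empty sets of partons. This has three consequences.
\begin{itemize}
\item[(i)] A single parton has $A=\pi\rho(k)$.
\item[(ii)] A set $U$ contributes only if its diameter is below $2\sqrt{\rho(k_U)}$. The area is thus additive over clusters that are much further apart than $\sqrt\rho$.
\item[(iii)] The area is infra-red safe. An exactly collinear splitting leaves it unchanged. An extra soft parton $s$ enlarges each disc by at most $\pi[\rho(k_U+k_s)-\rho(k_U)]\le\pi\rho(k_s)$, because $\rho$ is concave. It therefore changes $A$ by $\Ord(k_s^x)$.
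\end{itemize}

Now take two partons with transverse momenta $zk$ and $\zb k$, where $\zb=1-z$, at a distance $d$. We measure squared distances in units of $\rho(k)$ and write $A=\pi\rho(k)\hat A(z,D)$, with $D=d^2/\rho(k)$. Let $u_1$ and $u_2$ be the squared distances of $\vec r$ from the partons. Subtracting the indicator of the disc $u_1<1$ from that of the region (\ref{region}) leaves
\[
\theta(u_1<z^x)\,\theta(u_2>1)+\theta(u_2<\zb^x)\,\theta(u_1>1)-\theta(u_1<1)\,\theta(u_2>1).
\]
An integral over $\vec r$ and over the separation of the partons is an integral over both parton positions relative to $\vec r$. Hence
\begin{align*}
&\int_0^\infty\frac{dD}{D^{1+\varepsilon}}\,(\hat A-1)=f(z^x)+f(\zb^x)-f(1),\\
&f(p)=\int_{r_1^2<p}\frac{d^2r_1}{\pi}\int_{r_2^2>1}\frac{d^2r_2}{\pi}\,
\frac1{|\vec r_1-\vec r_2|^{2+2\varepsilon}} .
\end{align*}
The pole of $f$ comes from large $r_2$, and the angular average of $|\vec r_1-\vec r_2|^{-2}$ is $1/(u_2-u_1)$. Up to $\Ord(\varepsilon)$,
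\[
f(p)=\frac p\varepsilon+\int_0^pdu_1\int_1^\infty du_2\Big[\frac1{u_2-u_1}-\frac1{u_2}\Big]
=\frac p\varepsilon+p+(1-p)\ln(1-p).
\]
We obtain
\begin{gather}
\int_0^\infty\frac{dD}{D^{1+\varepsilon}}\,(\hat A-1)=\frac{\xi(z)}{\varepsilon}+g(z)+\Ord(\varepsilon),
\label{geom}\\
\xi=z^x+\zb^x-1,\qquad
g=\xi+(1-z^x)\ln(1-z^x)+(1-\zb^x)\ln(1-\zb^x).\nonumber
\end{gather}
Since $\hat A-1=\xi$ for $D>4$, an equivalent statement is
\begin{equation}
\int_0^{D_0}\frac{dD}{D}\,(\hat A-1)=\xi\ln D_0+g\qquad(D_0>4).
\label{geom2}
\end{equation}

\subsection{Single gluon and virtual contribution}

Purely virtual terms have $A=0$. One soft gluon is emitted with probability $4C_Fa\,(dk/k)\,d\eta\,d\phi/2\pi$. By eq.~(\ref{areadef}) it gives $V=2C_Fa\,\rho(K)$, which is the NLO behaviour found in~\cite{et,bn}.

At the next order, the $C_F^2$ term describes two independent gluons. The additive part of their area gives the product of the first order terms of $\Delta$ and $S$, which cancels against the denominator in eq.~(\ref{master}). The non-additive part is of size $\rho$, is confined to $d^2\lesssim\rho$, and vanishes when either gluon becomes soft. Independent emission has no singularity at $d=0$, so this part is $\Ord(\rho^2)$.

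This leaves the one-loop correction to single emission and the correlated emission of a $gg$ or $q\bar q$ pair. Let $K$ be the total transverse momentum of the pair. We first assign to the pair the area $\pi\rho(K)$ of one gluon. The real and virtual terms are then summed inclusively at fixed $K$. This sum is known~\cite{cmw} (see eqs.~(13) and (20) of~\cite{cdg}). Its only effect is to replace $a$ in the single gluon probability by
\begin{equation}
a(K)\,[1+a\,{\cal K}],\qquad
{\cal K}=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac59\,n_f .
\end{equation}
Consequently
\begin{equation}
V(K)=2C_F\,a(K)\,\rho(K)\,\big[1+a\,({\cal K}+{\cal R})+\Ord(a^2)\big].
\label{VR}
\end{equation}
Here ${\cal R}$ accounts for the difference between the true area of the pair and $\pi\rho(K)$. By property (iii) it is finite in four dimensions.

\subsection{Real emission contribution}

Let $m$ be the mass of the pair, $m_T^2=m^2+K^2$ and $\tau=m^2/m_T^2$. Let $z_\pm$ be the fractions of the two light-cone components of the pair carried by parton 1, and put $w=z_+\zb_-+\zb_+z_-$. For two Wilson lines, the correlated part of the squared double-soft current~\cite{cg} is $(4\pi\alpha_s)^2\,4C_F\,{\cal W}/m_T^4$, where
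\begin{equation}
{\cal W}=C_A\,\frac{(2-w)(w-\tau)}{2\tau\,z_+\zb_+z_-\zb_-}+\frac{n_f-2C_A}{\tau}
+(C_A-n_f)\,\frac{(z_+-z_-)^2}{\tau^2}.
\end{equation}
The symmetry factor for identical gluons is included.

We parametrise the pair by $k=k_1+k_2$, $z=k_1/k$, the rapidity difference $y$ and the azimuthal difference $\varphi$. Define
\[
\zeta=z\zb,\quad B=\cosh y-\cos\varphi,\quad M=1+2\zeta(\cosh y-1),\quad
\kappa^2=1-2\zeta(1-\cos\varphi).
\]
Then $K=\kappa k$, $m_T^2=Mk^2$ and
\[
\tau=\frac{2\zeta B}{M},\quad w=\frac{2\zeta\cosh y}{M},\quad
z_+-z_-=\frac{2\zeta\sinh y}{M},\quad z_+\zb_+z_-\zb_-=\frac{\zeta^2}{M^2}.
\]
Each parton has phase space $k_j\,dk_j\,d\eta_j\,d\phi_j/16\pi^3$, and $k_1dk_1\,k_2dk_2=\zeta k^3dk\,dz$. The emission probability per unit rapidity is therefore $4C_Fa^2\,\omega\,(dK/K)\,dz\,dy\,d\varphi/2\pi$, with
\begin{equation}
\omega=\frac{\zeta{\cal W}}{M^2}
=C_A\,\frac{\cos\varphi}{2\zeta B}\Big(1+\frac{1-2\zeta}{M}\Big)
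+\frac{n_f-2C_A}{2MB}+(C_A-n_f)\,\frac{\zeta\sinh^2y}{M^2B^2}.
\end{equation}
It follows that
\begin{equation}
{\cal R}=\int_0^1dz\int_{-\infty}^\infty dy\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\
\omega\,\Big[\frac{A}{\pi\rho(K)}-1\Big].
\label{R}
\end{equation}
For $(y,\varphi)=d\,(\cos\chi,\sin\chi)$ with small $d$, we have $\kappa=1+\Ord(d^2)$ and
\begin{gather}
\omega=\frac2{d^2}\big[P_g(z)+(C_A-n_f)\,\zeta\cos2\chi+\Ord(d^2)\big],\label{coll}\\
P_g=C_A\Big(\frac1\zeta-2+\zeta\Big)+\frac{n_f}2\,(1-2\zeta).\nonumber
\end{gather}
This is the gluon splitting function, which checks the normalisation of $\omega$.

Choose $d_0$ with $\rho\ll d_0^2\ll1$. For $d>d_0$ the area is additive, and the bracket in eq.~(\ref{R}) equals
\begin{equation}
\xi_2(z,\varphi)=(z^x+\zb^x)\,\kappa^{-x}-1 .
\end{equation}
At fixed $z$, we divide the $(y,\varphi)$ integral into three parts.

\emph{The disc $d<d_0$.} Equations (\ref{coll}) and (\ref{geom2}) give
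\begin{equation}
P_g\,\big[\xi\ln(d_0^2/\rho(K))+g\big].
\label{part1}
\end{equation}

\emph{The strip $|\varphi|<d_0<d$.} Here $d_0^2<d^2<d_0^2/\sin^2\chi$. The averages over $\chi$ of $-\ln\sin^2\chi$ and of $-\cos2\chi\,\ln\sin^2\chi$ are $\ln4$ and $1$. As $d_0\to0$, the strip gives
\begin{equation}
\xi\,\big[P_g\ln4+(C_A-n_f)\,\zeta\big].
\label{part2}
\end{equation}

\emph{The region $|\varphi|>d_0$.} The weight $\xi_2$ does not depend on $y$, so we need $\Omega=\int dy\,\omega$. With $\lambda=\ln(z/\zb)$ and $B'=\cosh y+\cosh\lambda$, we have $M=2\zeta B'$ and $1/(MB)=(1/B-1/B')/\kappa^2$. For $0<\varphi<\pi$, the required integrals are
\begin{align*}
I_\varphi&=\int\frac{dy}{B}=\frac{2(\pi-\varphi)}{\sin\varphi},\qquad
I_\lambda=\int\frac{dy}{B'}=\frac{2\lambda}{\sinh\lambda},\qquad
Y_1=\int\frac{dy}{MB}=\frac{I_\varphi-I_\lambda}{\kappa^2},\\
Y_2&=\int dy\,\frac{\sinh^2y}{M^2B^2}
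=\frac1{\kappa^4}\Big[I_\varphi\cos\varphi-I_\lambda\cosh\lambda-4
+2\,\frac{I_\varphi\sin^2\varphi+I_\lambda\sinh^2\lambda}{\cos\varphi+\cosh\lambda}\Big].
\end{align*}
To obtain $Y_2$, expand $(1/B-1/B')^2$. Integration by parts gives $\int dy\,(\sinh^2y/B^2-1)=I_\varphi\cos\varphi-2$, and similarly for $B'$. The cross term follows from partial fractions. Thus
\begin{equation}
\Omega=C_A\frac{\cos\varphi}{2\zeta}\big[I_\varphi+(1-2\zeta)Y_1\big]
+\Big(\frac{n_f}2-C_A\Big)Y_1+(C_A-n_f)\,\zeta\,Y_2 .
\label{Omega}
\end{equation}
Since $\Omega\to2\pi P_g/\varphi$ as $\varphi\to0$, this region gives
\begin{equation}
P_g\,\xi\ln\frac{\pi^2}{d_0^2}
+\int_0^\pi d\varphi\Big[\frac{\Omega\,\xi_2}{\pi}-\frac{2P_g\,\xi}{\varphi}\Big].
\label{part3}
\end{equation}

The parameter $d_0$ cancels in the sum of (\ref{part1}), (\ref{part2}) and (\ref{part3}). Equation (\ref{VR}) becomes
\begin{equation}
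V(K)=2C_F\,a(K)\,\rho(K)\Big[1+a\Big(\gamma_g\ln\frac1{\rho(K)}+v_1\Big)+\Ord(a^2)\Big],
\label{V2}
\end{equation}
where $\gamma_g=\int_0^1dz\,P_g\,\xi$ and
\begin{align}
v_1={}&{\cal K}+\gamma_g\ln(4\pi^2)+\int_0^1dz\,\big[P_g\,g+(C_A-n_f)\,\zeta\,\xi\big]\nonumber\\
&+\int_0^1dz\int_0^\pi d\varphi\,\Big[\frac{\Omega\,\xi_2}{\pi}-\frac{2P_g\,\xi}{\varphi}\Big].
\label{v1}
\end{align}
These integrals converge. The pole at $\varphi=0$ is subtracted, and the integrands are $\Ord(\zeta^{x-1})$ at the end points in $z$. The factor $\kappa^{-x}$ is singular only at $(z,\varphi)=(1/2,\pi)$. There $\Omega$ is finite and $\kappa$ vanishes linearly with the distance, so the singularity is integrable for $x<2$. The constant $v_1$ depends only on $n$, $C_A$ and $n_f$.

\subsection{Higher order contributions}

The logarithm in eq.~(\ref{V2}) signals a second scale, $K\sqrt{\rho(K)}$, which is the relative transverse momentum inside a cluster. By properties (ii) and (iii), the area is a sum of infra-red safe weights over narrow clusters. The Fourier factor in eq.~(\ref{master}) depends only on the total momentum of each cluster. Radiation at larger angles couples to the total colour of a cluster and does not change its weight. Spin correlations drop out because the weight is invariant under rotations of the cluster.

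The mean area is thus an inclusive cross section for weighted narrow jets, and (F2) gives
\begin{equation}
\Delta(b)=\frac12\sum_{j=q,g}\int\frac{dk}{k}\,{\cal N}_j(k,b,\mu)\,\rho(k)\,C_j\big(\ell,a(\mu)\big),
\qquad \ell=\ln\frac{\mu^2}{k^2\rho(k)} .
\label{refact}
\end{equation}
Here ${\cal N}_j$ is the $\overline{\rm MS}$ number density of partons $j$ per unit rapidity and unit $\ln k$, taken in the average $\langle\cdots\rangle_b$. It does not depend on the isolation. The label $q$ stands for the sum over quarks and anti-quarks. The factor $\pi\rho(k)C_j$ is the mean area generated by parton $j$. In the collinear limit, eq.~(\ref{region}) contains only the angular scale $\sqrt{\rho(k)}$, so $C_j$ depends on $k$ only through $\ell$.

We compute $C_j$ at one loop in $4-2\varepsilon$ dimensions. The relative transverse momentum of a splitting is $\zeta kd$. The virtual correction is scaleless, and so is the term introduced by replacing $\hat A$ with $\hat A-1$. Hence
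\[
C_j^{\rm bare}=1+a\,\frac{e^{\varepsilon(\gamma_E+\ell)}}{\Gamma(1-\varepsilon)}
\int_0^1dz\,\zeta^{-2\varepsilon}\,(P_j+\varepsilon\tilde P_j)
\int_0^\infty\frac{dD}{D^{1+\varepsilon}}\,(\hat A-1),
\]
with $P_q=C_F(1+z^2)/\zb$, $\tilde P_q=-C_F\zb$ and $\tilde P_g=-n_f\zeta$. Inserting eq.~(\ref{geom}) and subtracting the pole gives $C_j=1+a(\gamma_j\ell+c_j)+\Ord(a^2)$, where
\begin{equation}
\gamma_j=\int_0^1dz\,P_j\,\xi,\qquad
c_j=\int_0^1dz\,\big[P_j\,(g-2\xi\ln\zeta)+\tilde P_j\,\xi\big].
\label{cj}
\end{equation}

Since $\Delta$ does not depend on $\mu$, the evolution of ${\cal N}_j$ implies
\[
\frac{d}{d\ln\mu^2}\,[\rho\,C_j](k)=\sum_l\int_0^1dz\,P_{j\to l}(z,a)\,[\rho\,C_l](zk),
\]
where $P_{j\to l}$ are the time-like singlet kernels. Under $k\to zk$ we have $\rho\to z^x\rho$ and $\ell\to\ell-(2+x)\ln z$. For the column vector $C=(C_q,C_g)^T$ this gives
\begin{equation}
\frac{dC}{d\ln\mu^2}={\bf\Gamma}\big(x-(2+x)\,\partial_\ell\big)\,C,\qquad
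{\bf\Gamma}_{jl}(\nu)=\int_0^1dz\,z^\nu P_{j\to l}(z,a),
\label{rge}
\end{equation}
where $\partial_\ell$ acts at fixed $a(\mu)$. The shift of the argument is the analogue of the one found for small-radius jets in~\cite{lmz}.

We write ${\bf\Gamma}=a{\bf\Gamma}_0+a^2{\bf\Gamma}_1+\dots$, with ${\bf\Gamma}_1$ given by the two-loop kernels of~\cite{cfp}. With $N=1+\nu$, $S_1=\psi(N+1)+\gamma_E$ and $p_N=(N^2+N+2)/[N(N+1)]$,
\begin{equation}
{\bf\Gamma}_0=\begin{pmatrix}
C_F\big[\frac32+\frac1{N(N+1)}-2S_1\big]& C_F\,\frac{p_N}{N-1}\\[2mm]
n_f\,\frac{p_N}{N+2}&
2C_A\big[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S_1\big]+\beta_0
\end{pmatrix}.
\end{equation}
From now on these matrices are evaluated at $\nu=x$, a prime denotes $d/d\nu$, and $\one=(1,1)^T$. The components of ${\bf\Gamma}_0\one$ equal the $\gamma_j$ of eq.~(\ref{cj}), as eq.~(\ref{rge}) requires.

It remains to determine the moments of ${\cal N}_j$. By dimensional analysis they take the form
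\[
\int\frac{dk}{k}\,k^\nu{\cal N}_j=4C_F\,a(\mu)\int\frac{dK}{K}\,J_0(bK)\,K^\nu\,T_j(\nu,K/\mu).
\]
They exist near $\nu=x$. Indeed, at each order the density grows at most logarithmically for $k\ll K$, while a parton with $k\gg K$ must be balanced, at a cost $K^2/k^2$. Each order of $C_j$ is a polynomial in $\ell$, and powers of $\ln(k/K)$ are derivatives with respect to $\nu$. Equation (\ref{refact}) therefore becomes
\begin{equation}
V(K)=2C_F\,a(\mu)\,\rho(K)\sum_jT_j\big(x-(2+x)\partial_\ell,\,K/\mu\big)\,C_j\big(\ell,a(\mu)\big),
\label{Vall}
\end{equation}
with $\ell$ evaluated at $k=K$.

For $\mu=K$ the moments contain no large logarithm, and $T_j(x,1)=\delta_{jg}+a\,s_j+\Ord(a^2)$. Comparison with eq.~(\ref{V2}) gives $s_q+s_g=v_1-c_g$. At this order a tagged quark comes only from $q\bar q$ emission, so $s_q$ is proportional to $n_f$. The quark loop on an on-shell gluon is scaleless, so $s_g$ has no $n_f$ term. Hence
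\begin{equation}
s_q=(v_1-c_g)\big|_{C_A=0},\qquad s_g=(v_1-c_g)\big|_{n_f=0}.
\label{sj}
\end{equation}

\section{Analytical Results}
\label{results}

The results below hold for any $n>1$. As an example we take $n=2$, the value used for the NLO+PS predictions of~\cite{source}. In that case
\begin{equation}
{\bf\Gamma}_0=\begin{pmatrix}
C_F\big(4\ln2-\frac{107}{30}\big)&\frac{46}{15}\,C_F\\[2mm]
\frac{46}{105}\,n_f& C_A\big(4\ln2-\frac{127}{210}\big)-\frac{n_f}3
\end{pmatrix},
\label{G2}
\end{equation}
so that $\gamma_g=C_A(4\ln2-\frac{127}{210})+\frac{11}{105}n_f$. This is about $7.03$ for $n_f=5$.

\subsection{Fixed order analysis}

We set $\mu_R=\mu_F=Q$ and $L_b=\ln(Q^2b^2e^{2\gamma_E}/4)$. The leading power function has the expansion~\cite{css}
\begin{equation}
W=W_0+a\,\big[-C_FW_0L_b^2+W_1L_b+W_2\big]+\Ord(a^2).
\end{equation}
Here $W_0=d\sigma_{\rm LO}/d\Phi$ and $W_1=3C_FW_0-P\otimes W_0$, where the one-loop space-like kernel $P$ acts on each parton distribution in turn. The term $W_2$ is the known one-loop hard-collinear constant.

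Put $h=1/(2n)$. The standard Mellin transforms of $J_0$ and $J_1$ give
\begin{multline}
q\int_0^\infty db\,J_1(qb)\,e^{-uL_b}\int_0^\infty\frac{dK}{K}\,J_0(bK)\,\rho(K)
\Big(\frac{K^2}{Q^2}\Big)^{u'}\\
=\rho(q)\Big(\frac{q^2}{Q^2}\Big)^{u+u'}e^{-2\gamma_Eu}\,
\frac{\Gamma(h+u')\,\Gamma(1-h-u-u')}{2\,\Gamma(1-h-u')\,\Gamma(1+h+u+u')} .
\label{gen}
\end{multline}
At $u=u'=0$ this equals $n\rho(q)$. Its derivatives at that point generate every isolation term in the expansion of eq.~(\ref{fact}). With $L_Q=\ln(Q^2/q^2)$ and
\[
\hat L=L_Q+2\gamma_E+\psi(1-h)+\psi(1+h),\qquad \sigma_n=\psi'(1-h)-\psi'(1+h),
\]
the replacements needed at NNLO are
\[
L_b\to\hat L,\qquad L_b^2\to\hat L^2+\sigma_n,\qquad
\ln\frac{Q^2}{K^2}\to L_Q+2n,\qquad \ln\rho(K)\to\ln\rho(q)-1 .
\]

Let $\delta\Sigma$ be the difference between $\Sigma$ and its leading power part. Equations (\ref{fact}) and (\ref{V2}) give, with $a=a(Q)$,
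\begin{align}
\frac{d\,\delta\Sigma}{d\Phi}=-2nC_F\,a\sum_{i=1}^3\rho_i(q)\,\Big\{W_0
&+a\big[-C_FW_0(\hat L^2+\sigma_n)+W_1\hat L+W_2\big]\nonumber\\
&+aW_0\big[\beta_0(L_Q+2n)+\gamma_g\big(1-\ln\rho_i(q)\big)+v_1\big]\Big\},
\label{nnlo}
\end{align}
up to $\Ord(a^3)$ and $\Ord(q^{\min(1,2/n)})$. This is the complete $q^{1/n}$ term through NNLO in all partonic channels. The $qg$ channel enters through $W_1$ and $W_2$. For $n=2$ one has $\hat L=L_Q+4-6\ln2$ and $\sigma_2=16(1-G)$, where $G$ is Catalan's constant.

Equation (\ref{nnlo}) is evaluated on Born kinematics. Adding it to the below-cut part of a $q_T$ subtraction calculation with $n=2$ reduces the cut-off error at NNLO from $\Ord(\sqrt q)$ to $\Ord(q)$.

For the next order, we solve eq.~(\ref{rge}) through $a^2$ and insert the solution in eq.~(\ref{Vall}). With $a=a(K)$, $L=-\ln\rho(K)$ and $c=(c_q,c_g)^T$, we find
\begin{align}
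V&=2C_F\,a\,\rho(K)\big[1+a(\gamma_gL+v_1)+a^2(v_{22}L^2+v_{21}L+v_{20})+\dots\big],\nonumber\\
v_{22}&=\tfrac12\big[({\bf\Gamma}_0+\beta_0){\bf\Gamma}_0\one\big]_g,\nonumber\\
v_{21}&=\big[{\bf\Gamma}_1\one+({\bf\Gamma}_0+\beta_0)\,c-(2+x)\,{\bf\Gamma}_0'{\bf\Gamma}_0\one\big]_g
+s_q\gamma_q+s_g\gamma_g .
\label{V3}
\end{align}
The function $W$ is known through $a^2$~\cite{css,twoloop}. Equations (\ref{gen}) and (\ref{V3}) therefore fix all N$^3$LO terms $a^3q^{1/n}\ln^pq$ with $p=1,\dots,4$. We have not computed $v_{20}$, which affects only the term with $p=0$.

\subsection{Discussion on NNLO+NNLL}

We use the logarithmic counting customary for $\ln W$. Relative to the first order term of $V$, the terms $a^mL^m$ are then NLL, and the terms $a^{m+1}L^m$ are NNLL. Define
\begin{equation}
a_c=a\big(K\sqrt{\rho(K)}\big),\qquad t=\frac1{\beta_0}\ln\frac{a_c}{a(\mu)} .
\end{equation}
At $t=0$ we have $\ell=0$ and $C=\one+a_c\,c+\Ord(a_c^2)$. The NLL solution of eq.~(\ref{rge}) is $C=e^{t{\bf\Gamma}_0}\one$.

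At fixed $\mu$ we have $\partial_\ell t=a_c+\Ord(a_c^2)$. Each derivative $\partial_\ell$ thus costs one power of the coupling, and $\partial_\ell C=a_c{\bf\Gamma}_0C$ at leading order. To NNLL accuracy, eq.~(\ref{rge}) reduces to
\[
\frac{dC}{dt}=\big[{\bf\Gamma}_0+a_c\,{\bf H}(t)\big]C,\qquad
{\bf H}(t)=e^{-\beta_0t}\Big({\bf\Gamma}_1-\frac{\beta_1}{\beta_0}{\bf\Gamma}_0\Big)
-(2+x)\,{\bf\Gamma}_0'{\bf\Gamma}_0 .
\]
Its solution to first order in $a_c$ is
\begin{equation}
C=e^{t{\bf\Gamma}_0}(\one+a_c\,c)
+a_c\int_0^tdt'\,e^{(t-t'){\bf\Gamma}_0}\,{\bf H}(t')\,e^{t'{\bf\Gamma}_0}\,\one .
\label{sol}
\end{equation}
In eq.~(\ref{Vall}) the derivative first enters through the $\Ord(a)$ term of $T_j$, so its effect there is beyond NNLL. Setting $\mu=K$ gives
\begin{equation}
V(K)=\rho(K)\,v(K),\qquad
v(K)=2C_F\,a(K)\,\big[C_g+a(K)\,(s_qC_q+s_gC_g)\big].
\label{Vres}
\end{equation}

To pass to impact parameter space, we expand $v$ in $\ln(K/K_b)$ inside eq.~(\ref{Vdef}). Each derivative of $v$ again costs one power of the coupling. The linear term integrates to zero if $\ln K_b$ is the logarithmic derivative of $\int dK\,K^{\nu-1}J_0(bK)$ at $\nu=x$. To NNLL accuracy, therefore,
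\begin{equation}
\Delta_i(b)=\frac{\Gamma(h)}{2\,\Gamma(1-h)}\ \rho_i(2/b)\ v_i(K_b),\qquad
K_b=\frac2b\,e^{[\psi(h)+\psi(1-h)]/2}.
\label{bspace}
\end{equation}

For $n=2$ we have $K_b=e^{-\gamma_E}/(4b)$. With $n_f=5$, the matrix (\ref{G2}) has eigenvalues close to $6.09$ and $-2.31$, and the NLL result is
\begin{equation}
v(K)\simeq2C_F\,a(K)\Big[1.11\Big(\frac{a_c}{a(K)}\Big)^{1.59}
-0.11\Big(\frac{a_c}{a(K)}\Big)^{-0.60}\Big].
\end{equation}
Higher orders thus strengthen the veto. The reason is that $z^x+\zb^x>1$, so two separated partons exclude a larger area than their parent. As a check, for $n\to1$ the area of separated partons is proportional to their total energy, and the NLL evolution should disappear. It does, because ${\bf\Gamma}(1)\one=0$ by the momentum sum rule.

Let $\Sigma_{\rm res}$ denote eq.~(\ref{fact}) evaluated with eq.~(\ref{bspace}) and with $W$ at N$^3$LL. For $q\ll Q,E_i$, the matched prediction is
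\begin{equation}
\Sigma_{\rm matched}=\Sigma_{\rm res}+\Sigma_{\rm NNLO}-\big[\Sigma_{\rm res}\big]_{\text{through }a^2}.
\label{match}
\end{equation}
It is accurate to NNLO, to N$^3$LL at leading power, and to NNLL in the $q^{1/n}$ term. By comparison, NLO+PS matching guarantees this term only at order $a$. Leading power resummation matched to NNLO contains it, numerically, only through order $a^2$. For $n=2$, the unresummed part of $d\sigma/dq_T$ in that approach diverges as $q_T^{-1/2}\ln^2q_T$. In eq.~(\ref{match}) it grows at most as a power of $\ln q_T$.

\section{Conclusion}
\label{conclusion}

We have obtained the leading power correction to the three photon transverse momentum distribution for smooth-cone isolation with $n>1$. It is the mean area vetoed by soft radiation, and its logarithms are governed by the time-like splitting functions at the moment $N=1+1/n$. We have computed it completely at NNLO, with the constant expressed as a convergent integral of elementary functions. Given (F1) and (F2), we have also determined its N$^3$LO logarithms and resummed it to NNLL. The hard process enters only through $W$, so the formulae apply equally to other $q\bar q$-initiated colour-singlet processes with isolated photons.

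The results have three limitations. First, they are analytic, and we have not built an event generator or evaluated cross sections. Second, for $n\le1$, which includes the value $n=1$ used in~\cite{nnlo}, soft quark terms are at least as large as the term studied here, and we have not resummed them. Third, the resummed formula is perturbative only while $K_b\sqrt{\rho(K_b)}\gg\Lambda_{\rm QCD}$. For the cuts of~\cite{source} this fails near the Sudakov peak, where a comparison with data would need a model of hadronisation and of the underlying event. This last restriction does not affect the fixed order results or their use in $q_T$ subtraction.

\end{document}
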